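\documentclass[twoside,a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\px}{{p(\cdot)}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Gradient estimates with discontinuous exponents]{Gradient estimates for the $p(\cdot)$-Laplacian: discontinuous exponents and a uniform threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

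\begin{abstract}
  We study the integrability of the gradient for the system
  \begin{align*}
    -\divergence(\abs{Du}^{\px-2}Du)=-\divergence(\abs{G}^{\px-2}G).
  \end{align*}
  Suppose that the mean oscillation of $p$ on small cubes of side length $\ell$ is at most $\delta_0/\log(1/\ell)$, where $\delta_0>0$ depends only on the dimensions and the bounds of $p$. We prove that for solutions of finite energy $\abs{G}^\px\in L^q$ implies $\abs{Du}^\px\in L^q$ for \emph{every} $q\in[1,\infty)$, locally and on $\Rn$. The exponent may be discontinuous, and neither a vanishing condition nor a condition at infinity is needed. We also extend the local estimate of Diening and Schwarzacher~\cite{DS14} to such exponents, with a threshold of the optimal order $1/q$. Examples show that log-H\"older continuity with a large constant is not sufficient for any given $q>1$.
\end{abstract}

\maketitle

\section{Introduction}
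\label{sec:intro}
\noindent
Energies whose growth exponent $p=p(x)$ changes from point to point appear in the theory of electrorheological fluids~\cite{Ruz00} and in image restoration~\cite{CLR06}. Their natural setting is given by the spaces $L^\px$ and $W^{1,\px}$, see~\cite{DHHR}. The simplest system of this kind is
\begin{align}
  \label{eq:sys}
  -\divergence(\abs{Du}^{\px-2}Du)=-\divergence(\abs{G}^{\px-2}G),
\end{align}
where $u$ maps an open subset of $\Rn$ to $\R^N$ and $1<p^-\le p\le p^+<\infty$. We ask for which exponents $p$ the implication
\begin{align}
  \label{eq:CZ}
  \abs{G}^\px\in L^q\quad\Longrightarrow\quad\abs{Du}^\px\in L^q
\end{align}
is true.

We show that there is a constant $\delta_0=\delta_0(n,N,p^-,p^+)>0$ such that the condition
\begin{align}
  \label{eq:cond}
  \limsup_{\ell\to0}\ \sup_{\ell(Q)=\ell}\ \log\frac1\ell\,\fint_Q\abs{p-\mean{p}_Q}\,dx<\delta_0
\end{align}
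gives~\eqref{eq:CZ} for all $q\in[1,\infty)$, both locally and, for solutions of finite energy, on $\Rn$. Here $Q$ runs over cubes of side length $\ell(Q)$. The precise statements are in Subsection~\ref{ssec:main}.

For constant $p$ the implication~\eqref{eq:CZ} is due to Iwaniec~\cite{Iwa83} and to DiBenedetto and Manfredi~\cite{DM93}. Acerbi and Mingione~\cite{AM05} proved its local form for vanishing log-H\"older continuous exponents. Diening and Schwarzacher~\cite{DS14} obtained estimates on cubes of any size and on $\Rn$. They assume log-H\"older continuity and log-H\"older decay, with a constant that either vanishes or is small in terms of $q$ and of the energy of $u$. Later work treats rough boundaries, coefficients and weights~\cite{BOR16,ABP17,TBN26}, always for log-H\"older continuous $p$. It was noted in~\cite[Remark~4.8]{DS14} that the smallness may be measured by mean oscillations as long as $p$ remains log-H\"older continuous. H\"ast\"o, Lee and Ok~\cite[Theorem~1.2]{HLO25} proved a theorem of this type for general non-autonomous equations. They use a vanishing mean oscillation condition together with a pointwise condition, which for~\eqref{eq:sys} is log-H\"older continuity. Recently Adamadze, Balci and Diening~\cite{ABD26} obtained Gehring type higher integrability under a Muckenhoupt condition, which admits the discontinuous exponents of Lerner~\cite{Ler05}.

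To our knowledge the following four points are new.
\begin{enumerate}
\item[(a)] The threshold $\delta_0$ depends neither on $q$ nor on the solution. So the vanishing condition is not needed in order to reach all $q$. This is new even for log-H\"older continuous exponents.
\item[(b)] Large $q$ are reached for discontinuous exponents, for instance for $p(x)=3+\sin(\nu\log\log(e+1/\abs{x}))$ with small $\nu>0$. Moreover, the estimate on $\Rn$ needs no decay of $p$.
\item[(c)] The local estimate of~\cite[Theorems~4.9 and~4.10]{DS14}, whose constant depends on $u$ and $G$ only through the energy of $u$, holds if a logarithmic mean oscillation of $p$ is at most $\delta_0/q$. The order $1/q$ is optimal.
\item[(d)] The smallness in~\eqref{eq:cond} cannot be omitted. For every $q>1$ there is a log-H\"older continuous exponent for which~\eqref{eq:CZ} fails with $G=0$.
\end{enumerate}
We do not determine the best value of $\delta_0$, and we do not treat boundaries.

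Point (a) has no analogue for the $p$-Laplacian with a weight $a$. There Balci, Diening, Giova and Passarelli di Napoli~\cite{BDGP22} showed that the $L^q$ estimate holds if the BMO norm of $\log a$ is at most $c/q$, and that this order is sharp. The reason for the difference is the following. On a cube of side length $\ell$ on which $\abs{Du}^\px$ has size $\lambda$, the system~\eqref{eq:sys} resembles a weighted system with constant exponent $\bar p$ and weight $a=\lambda^{(\px-\bar p)/\bar p}$. If we already know that $\abs{Du}^\px\in L^t$, then $\lambda\le c\,\ell^{-n/t}$, and $\log a$ has BMO norm at most $c\,\delta_0/t$. The weight thus improves at the same rate at which the requirement on it becomes stricter, and the step from $L^t$ to $L^{2t}$ needs the same smallness for every $t$. That a priori information on $u$ permits weaker assumptions on the equation is a known principle, see H\"ast\"o and Ok~\cite{HO23}. The use of the sharp maximal function to obtain the order $1/q$ is taken from~\cite{BDGP22}. To combine the two we need a comparison estimate that is linear in $\delta_0/t$, although $u$ is not known to lie in $W^{1,\bar p}$. This is Proposition~\ref{pro:comparison}.

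Section~\ref{sec:notation} fixes the notation and the conditions on $p$. In Section~\ref{sec:gehring} we prove a Gehring type estimate with constants that do not depend on the energy. Section~\ref{sec:higher} contains the comparison estimate and the main results. The examples for (c) and (d) are in Section~\ref{sec:sharp}.

\section{Notation and Assumptions}
\label{sec:notation}
\noindent
We fix $n\ge2$, $N\ge1$ and $1<p^-\le p^+<\infty$. All exponents are measurable with values in $[p^-,p^+]$, and $p'=p/(p-1)$. A constant is called \emph{structural} if it depends only on $n,N,p^-,p^+$. Unless other dependencies are indicated, $c$ denotes a structural constant, not always the same one, and $\sim$ denotes equivalence up to structural constants.

Cubes are open with sides parallel to the axes. The cube $bQ$ is concentric with $Q$ and has side length $b\,\ell(Q)$. We put $U:=(-\frac12,\frac12)^n$ and $\mean{f}_Q:=\fint_Qf\,dx$. The maximal function and the sharp maximal function are
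\begin{align*}
  Mf(x):=\sup_{Q\ni x}\mean{\abs{f}}_Q,\qquad
  M^\sharp f(x):=\sup_{Q\ni x}\fint_Q\abs{f-\mean{f}_Q}\,dy.
\end{align*}
About $L^\px$ we only need that it is reflexive with dual $L^{p'(\cdot)}$, and that a set is bounded in $L^\px$ if $\int\abs{f}^\px\,dx$ is bounded on it~\cite[Chapter~3]{DHHR}.

For $p_0\in[p^-,p^+]$ and $z\in\R^{N\times n}$ let $A_{p_0}(z):=\abs{z}^{p_0-2}z$ and $V_{p_0}(z):=\abs{z}^{(p_0-2)/2}z$. We use the standard equivalences
\begin{align}
  \label{eq:AV}
  \begin{aligned}
  (A_{p_0}(z)-A_{p_0}(\xi))\cdot(z-\xi)&\sim\abs{V_{p_0}(z)-V_{p_0}(\xi)}^2
  \\
  &\sim(\abs{z}+\abs{z-\xi})^{p_0-2}\abs{z-\xi}^2.
  \end{aligned}
\end{align}
Throughout the paper we abbreviate
\begin{align*}
  F:=\abs{Du}^\px,\quad g:=\abs{G}^\px,\quad V:=V_\px(Du),\quad h(x):=(e+\abs{x})^{-2n},
\end{align*}
so that $F=\abs{V}^2$. A \emph{solution} on an open set $O$ is a map $u\in W^{1,1}_\loc(O;\R^N)$ with $F,g\in L^1_\loc(O)$ that satisfies~\eqref{eq:sys} in the sense of distributions.

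We measure the oscillation of $p$ in two ways. For $r\in(0,1]$ let
\begin{align*}
  [p]^\loc_{r,O}:=\sup\Big\{\log\frac1{\ell(Q)}\fint_Q\abs{p-\mean{p}_Q}\,dx\,:\,Q\subset O,\ \ell(Q)\le r\Big\}.
\end{align*}
This quantity suffices for~\eqref{eq:CZ}. For estimates of mean values over large cubes we also take the distance from the origin into account. For $R\ge1$ put
\begin{align*}
  L_R(Q):=\log R+\log^+\frac1{\ell(Q)},\qquad d(Q):=e+\dist(0,Q),
\end{align*}
and define
\begin{align*}
  [p]_{r,O}:=\sup\Big\{L_{d(Q)}(Q)\fint_Q\abs{p-\mean{p}_Q}\,dx\,:\,Q\subset O,\ \ell(Q)\le r\,d(Q)\Big\}.
\end{align*}
Conditions of this type describe the pointwise multipliers of BMO. They were brought into the theory of variable exponents by Lerner~\cite{Ler05}. Note that $L_R(Q)\ge\log(R/\ell(Q))$, and that $L_R(P)\ge L_R(Q)$ if $P\subset Q$.

\begin{remark}
  \label{rem:logH}
  Suppose that for all $x,y\in O$
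  \begin{align*}
    \abs{p(x)-p(y)}\le\frac{C_0}{\log(e+1/\abs{x-y})},\qquad
    \abs{p(x)-p_\infty}\le\frac{C_0}{\log(e+\abs{x})}.
  \end{align*}
  The first condition bounds $(\sup_Qp-\inf_Qp)\log^+(1/\ell(Q))$, and the second bounds $(\sup_Qp-\inf_Qp)\log d(Q)$. Hence $[p]_{1,O}\le c(n)\,C_0$. If $\ell(Q)\le r\,d(Q)$, then the larger of the two logarithms is at least $\frac12\log\frac1r$. Therefore $[p]_{r,O}\to0$ as $r\to0$ if $p$ is vanishing log-H\"older continuous in the sense of~\cite{DS14}.
\end{remark}

\begin{remark}
  \label{rem:example}
  Let $p(x)=3+\sin(\nu\log\log(e+1/\abs{x}))$, a variant of the example in~\cite{Ler05}. It takes all values of $[2,4]$ in every neighbourhood of the origin. We have $\abs{Dp(x)}\le\nu/(\abs{x}\log(e+1/\abs{x}))$, and this bound is radially decreasing. Poincar\'e's inequality thus gives $[p]^\loc_{1,\Rn}\le c(n)\,\nu$, so~\eqref{eq:cond} holds for small $\nu$. It still holds if we add $\frac12\sin x_1$, which has no limit at infinity.
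\end{remark}

Most of the work is done on a single cube $Q_0$ under the following hypothesis. It involves numbers $R,t,K\ge1$ and $\delta>0$, and we write $L:=L_R$ and $\eta:=R^{-2n/t}$.

\smallskip\noindent
\textbf{Hypothesis (H).} The map $u$ is a solution on $Q_0$, $g\in L^1(Q_0)$, and
\begin{gather}
  \label{eq:H1}
  L(Q)\fint_Q\abs{p-\mean{p}_Q}\,dx\le\delta\quad\text{for all cubes }Q\subset Q_0,
  \\
  \label{eq:H2}
  \norm{F}_{L^t(Q_0)}\le K,\qquad L(Q_0)\ge t\log(2K).
\end{gather}

Let $Q\subset Q_0$. By~\eqref{eq:H1} the BMO norm of $p$ on $Q$ is at most $\delta/L(Q)$. The John--Nirenberg inequality gives $c_J=c_J(n)>0$ with
\begin{align}
  \label{eq:JN}
  \fint_Q\exp\Big(\frac{c_J}{\delta}\,L(Q)\,\abs{p-\mean{p}_Q}\Big)\,dx\le2.
\end{align}
By~\eqref{eq:H2} we have $\mean{F+\eta}_Q\le K\abs{Q}^{-1/t}+1\le2Ke^{nL(Q)/t}$, and therefore
\begin{align}
  \label{eq:range}
  e^{-2nL(Q)/t}\le\eta\le\mean{F+\eta}_Q\le e^{2nL(Q)/t}.
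\end{align}

\section{A Gehring type estimate without continuity}
\label{sec:gehring}
\noindent
We pass from a Jensen type inequality to a Sobolev--Poincar\'e inequality and then to a reverse H\"older inequality. This is the route of~\cite{DS14}, with the pointwise Jensen inequality replaced by an averaged one as in~\cite{ABD26}. We need the constants in a particular form, and for small $\delta$ the proofs are short, so we give them. Let
\begin{align*}
  \sigma:=\min\Big\{\sqrt{p^-},\,1+\frac1{4n}\Big\},\qquad
  m_1:=\max\{2,(p^-/\sigma)'\},\qquad
  \delta_1:=\frac{c_J}{2n\,m_1}.
\end{align*}
In this section we assume (H) with $\delta\le\delta_1$.

\begin{lemma}[Averaged Jensen inequality]
  \label{lem:jensen}
  Let $Q\subset Q_0$ and $\abs{\log\lambda}\le2nL(Q)$. If $\mean{\abs{f}^{\px/\sigma}}_Q^\sigma\le\lambda$, then
  \begin{align*}
    \bigg(\fint_Q\mean{\abs{f}}_Q^{\sigma p(x)}\,dx\bigg)^{\frac1\sigma}\le c\,\lambda.
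  \end{align*}
\end{lemma}
\begin{proof}
  Let $\bar p:=\mean{p}_Q$, $\mu:=\lambda^{1/\bar p}$ and $\omega:=\exp(2nL(Q)\abs{p-\bar p})$. Then $\lambda^{1/\px}\le\mu\omega$ and $\mu^\px\le\lambda\omega$, and $\mean{\omega^{m_1}}_Q\le2$ by~\eqref{eq:JN}. We have $\abs{f}\le\mu\omega\,(1+\abs{f}^\px/\lambda)^{1/p^-}$. H\"older's inequality with the exponent $p^-/\sigma$ gives
  \begin{align*}
    \mean{\abs{f}}_Q\le2\mu\bigg(\fint_Q\big(1+\abs{f}^\px/\lambda\big)^{\frac1\sigma}dx\bigg)^{\frac\sigma{p^-}}\le4\mu.
  \end{align*}
  Thus $\mean{\abs{f}}_Q^{p(x)}\le4^{p^+}\lambda\,\omega(x)$, and the claim follows since $\sigma\le m_1$.
\end{proof}

\begin{proposition}[Sobolev--Poincar\'e]
  \label{pro:SP}
  For every cube $Q\subset Q_0$
  \begin{align*}
    \bigg(\fint_Q\Big|\frac{u-\mean{u}_Q}{\ell(Q)}\Big|^{\sigma\px}dx\bigg)^{\frac1\sigma}\le c\,\mean{(F+\eta)^{1/\sigma}}_Q^\sigma.
  \end{align*}
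\end{proposition}
\begin{proof}
  Let $\mathcal D_k$ be the family of the $2^{kn}$ dyadic subcubes of $Q$ of generation $k$, and let $P_k(x)\in\mathcal D_k$ contain $x$. Telescoping and the Poincar\'e inequality in $L^1$ give $\abs{u(x)-\mean{u}_Q}\le c\,\ell(Q)\sum_{k\ge0}2^{-k}\mean{\abs{Du}}_{P_k(x)}$ for almost every $x\in Q$. By convexity
  \begin{align}
    \label{eq:tele}
    \Big|\frac{u(x)-\mean{u}_Q}{\ell(Q)}\Big|^{p(x)}\le c\sum_{k\ge0}2^{-k}\mean{\abs{Du}}_{P_k(x)}^{p(x)}.
  \end{align}
  Put $b_P:=\mean{(F+\eta)^{1/\sigma}}_P$. Then $\eta\le b_P^\sigma\le\mean{F+\eta}_P$, so by~\eqref{eq:range} Lemma~\ref{lem:jensen} applies on $P$ with $f=Du$ and $\lambda=b_P^\sigma$. Since $\sum_{P\in\mathcal D_k}b_P=2^{kn}b_Q$, we obtain
  \begin{align*}
    \bigg(\fint_Q\mean{\abs{Du}}_{P_k(x)}^{\sigma p(x)}\,dx\bigg)^{\frac1\sigma}
    \le c\Big(2^{-kn}\sum_{P\in\mathcal D_k}b_P^{\sigma^2}\Big)^{\frac1\sigma}
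    \le c\,2^{kn(\sigma-\frac1\sigma)}b_Q^\sigma\le c\,2^{\frac k2}b_Q^\sigma.
  \end{align*}
  Now apply Minkowski's inequality to~\eqref{eq:tele}.
\end{proof}

Our solutions are only distributional, so we have to justify the test functions.

\begin{lemma}
  \label{lem:test}
  Every $\phi\in W^{1,1}(Q_0;\R^N)$ with compact support and $\abs{D\phi}^\px\in L^1(Q_0)$ is an admissible test function for~\eqref{eq:sys}.
\end{lemma}
\begin{proof}
  Let $\phi_j$ be the standard mollification of $\phi$ with radius $2^{-j}$. Consider the dyadic cubes $P$ of side length $2^{-j}$ that meet the support of $\phi_j$. On $P$ we have $\abs{D\phi_j}\le c\mean{\abs{D\phi}}_{3P}$. For large $j$ all these cubes satisfy $3P\subset Q_0$ and $\lambda_P:=1+\mean{\abs{D\phi}^\px}_{3P}\le\abs{3P}^{-2}\le e^{2nL(3P)}$. Lemma~\ref{lem:jensen} gives $\int_P\abs{D\phi_j}^\px\,dx\le c\abs{P}\lambda_P$. Summing over $P$ we see that $D\phi_j$ is bounded in $L^\px(Q_0)$. It converges to $D\phi$ in $L^1$, hence weakly in $L^\px$. As $A_\px(Du)$ and $A_\px(G)$ belong to $L^{p'(\cdot)}(Q_0)$, we can pass to the limit in the equation.
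\end{proof}

We use Gehring's lemma in the following form, see~\cite[Section~6.4]{Giu03} or~\cite{Iwa98}.

\begin{theorem}[Gehring's lemma]
  \label{thm:gehring}
  For $C\ge1$ there are $\gamma>1$ and $c$, depending only on $n,\sigma,C$, with the following property. Let $q\in[1,\gamma]$, $0\le f_1\in L^1(Q_0)$ and $0\le f_2\in L^q(Q_0)$. If $\mean{f_1}_Q\le C\mean{f_1^{1/\sigma}}_{2Q}^\sigma+C\mean{f_2}_{2Q}$ whenever $2Q\subset Q_0$, then $\mean{f_1^q}_Q^{1/q}\le c\mean{f_1}_{2Q}+c\mean{f_2^q}_{2Q}^{1/q}$ whenever $2Q\subset Q_0$.
\end{theorem}

\begin{corollary}
  \label{cor:gehring}
  There is a structural $\gamma\in(1,\sigma]$ such that for $q\in[1,\gamma]$, $g\in L^q(Q_0)$ and $2Q\subset Q_0$
  \begin{align*}
    \mean{F^q}_Q^{1/q}\le c\,\mean{F+\eta}_{2Q}+c\,\mean{g^q}_{2Q}^{1/q}.
  \end{align*}
\end{corollary}
\begin{proof}
  Take $\psi\in C_c^\infty(2Q)$ with $\chi_Q\le\psi\le1$ and $\abs{D\psi}\le c/\ell(Q)$. By Proposition~\ref{pro:SP} and Lemma~\ref{lem:test} we may test with $\psi^{p^+}(u-\mean{u}_{2Q})$. Young's inequality and $(p^+-1)p'(x)\ge p^+$ give the Caccioppoli estimate
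  \begin{align*}
    \mean{F}_Q\le c\fint_{2Q}\Big|\frac{u-\mean{u}_{2Q}}{\ell(2Q)}\Big|^{\px}dx+c\,\mean{g}_{2Q}.
  \end{align*}
  By Proposition~\ref{pro:SP}, Theorem~\ref{thm:gehring} applies to $f_1=F+\eta$ and $f_2=g$.
\end{proof}

From now on $\gamma$ denotes this number.

\section{Higher integrability for all exponents}
\label{sec:higher}
\noindent
We begin with a real variable lemma that converts a bound for $M^\sharp f$ into integrability of $f$. Then we compare $u$ with $p_0$-harmonic maps and deduce such a bound for a localized version of $F$. In the last subsection we iterate the resulting estimate and obtain the main results.

\subsection{A Good-$\lambda$ Estimate}
\label{ssec:goodl}

The next lemma is a form of the Fefferman--Stein inequality~\cite{FS72} with a constant linear in $q$, close to the Gurov--Reshetnyak lemma~\cite{GR76}. It is important that $f\in L^q$ is not assumed.

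\begin{lemma}
  \label{lem:goodl}
  There is $c_0=c_0(n)>0$ with the following property. Let $q>1$, $0\le f\in L^1(\Rn)$, $0\le H\in L^q(\Rn)$ and $\Lambda\ge0$. If $M^\sharp f\le\frac{c_0}qMf+H+\Lambda$ almost everywhere, then
  \begin{align*}
    \norm{f}_q^q\le c(n,q)\big(\Lambda^{q-1}\norm{f}_1+\norm{H}_q^q\big).
  \end{align*}
\end{lemma}
\begin{proof}
  Put $\kappa:=2^{-n}/12$, $B:=(12\cdot3^n)^2$ and $c_0:=\kappa/(3\cdot4^nB)$. Let $M_d$ be the dyadic maximal operator and $m(\lambda):=\abs{\{M_df>\lambda\}}\le\norm{f}_1/\lambda$. Up to a null set, $\{M_df>\lambda\}$ is the union of the maximal dyadic cubes $Q_j$ with $\mean{f}_{Q_j}>\lambda$. As usual $\{Mf>4^n\lambda\}\subset\bigcup_j3Q_j$, so $\abs{\{Mf>4^n\lambda\}}\le3^nm(\lambda)$.

  The dyadic parent $\widehat Q_j$ of $Q_j$ satisfies $\mean{f}_{\widehat Q_j}\le\lambda$. Hence at every point of $Q_j$ where $M_df>(1+\frac1q)\lambda$ we have $M_d(\chi_{Q_j}\abs{f-\mean{f}_{\widehat Q_j}})>\lambda/q$. If $Q_j$ contains a point where $M^\sharp f\le\kappa\lambda/q$, then the weak type estimate gives
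  \begin{align*}
    \abs{Q_j\cap\{M_df>(1+\tfrac1q)\lambda\}}\le\frac q\lambda\int_{\widehat Q_j}\abs{f-\mean{f}_{\widehat Q_j}}\,dx\le2^n\kappa\abs{Q_j}=\frac{\abs{Q_j}}{12}.
  \end{align*}
  The other cubes $Q_j$ lie in $\{M^\sharp f>\kappa\lambda/q\}$. For $\lambda\ge\lambda_1:=3q\Lambda/\kappa$ this set is contained in $\{Mf>4^nB\lambda\}\cup\{H>\kappa\lambda/(3q)\}$ up to a null set. So for $\lambda\ge\lambda_1$
  \begin{align}
    \label{eq:goodl}
    m\big((1+\tfrac1q)\lambda\big)\le\tfrac1{12}m(\lambda)+3^nm(B\lambda)+\abs{\{H>\kappa\lambda/(3q)\}}.
  \end{align}

  For $T>0$ let $\psi(\lambda):=\lambda^{-1/2}\min\{\lambda,T\}^{q-1/2}\le\lambda^{q-1}$ and $I:=\int_0^\infty\psi m\,d\lambda$. The bound $m(\lambda)\le\norm{f}_1/\lambda$ shows that $I<\infty$. For $b\ge1$ we have $b^{1-q}\psi(\lambda)\le\psi(\lambda/b)\le b^{1/2}\psi(\lambda)$, and thus
  \begin{align*}
    b^{-q}I\le\int_0^\infty\psi(\lambda)\,m(b\lambda)\,d\lambda\le b^{-1/2}I.
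  \end{align*}
  We integrate $\psi(\lambda)\,m((1+\frac1q)\lambda)$, using~\eqref{eq:goodl} above $\lambda_1$ and the weak type bound below $\lambda_1$. Since $(1+\frac1q)^q\le3$, this gives
  \begin{align*}
    \tfrac13I\le\tfrac1{12}I+\tfrac1{12}I+c(n,q)\norm{H}_q^q+\frac{\lambda_1^{q-1}}{q-1}\norm{f}_1.
  \end{align*}
  Absorb the terms with $I$, let $T\to\infty$, and use $f\le M_df$.
\end{proof}

\subsection{Comparison Maps}
\label{ssec:maps}

A map $w\in W^{1,p_0}(Q;\R^N)$ is \emph{$p_0$-harmonic} if $\divergence A_{p_0}(Dw)=0$. We write
\begin{align*}
  \EE(W,Q):=\bigg(\fint_Q\abs{W-\mean{W}_Q}^2\,dx\bigg)^{\frac12}.
\end{align*}
We need the following form of Uhlenbeck's regularity theorem, due to Diening, Stroffolini and Verde~\cite[Lemma~5.8 and Theorem~6.4]{DSV09}. It is stated there for balls, which is equivalent. The constants there depend only on $n$, $N$ and the characteristics of the function $t\mapsto t^{p_0}$, and these are uniform for $p_0\in[p^-,p^+]$.

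\begin{theorem}
  \label{thm:decay}
  There are structural $\alpha_0,c>0$ with the following property. If $p_0\in[p^-,p^+]$ and $w$ is $p_0$-harmonic on $Q$, then $Dw$ is locally bounded in $Q$ and
  \begin{align*}
    \EE(V_{p_0}(Dw),\theta Q)\le c\,\theta^{\alpha_0}\,\EE(V_{p_0}(Dw),Q)\qquad\text{for }0<\theta\le1.
  \end{align*}
\end{theorem}

A weight enters the comparison through the following inequality. The point is that the error is quadratic in $a-1$, also for $p_0>2$.

\begin{lemma}
  \label{lem:pointwise}
  There are structural $c_1,c_2>0$ such that for $p_0\in[p^-,p^+]$, $a>0$ and $z,\xi\in\R^{N\times n}$
  \begin{align*}
    \abs{\sqrt a\,V_{p_0}(z)-V_{p_0}(\xi)}^2&\le c_1\,(aA_{p_0}(z)-A_{p_0}(\xi))\cdot(z-\xi)
    \\
    &\quad+c_2\,\abs{a-1}^2(1+a)^{(p^-)'}\abs{z}^{p_0}.
  \end{align*}
\end{lemma}
\begin{proof}
  Let $b:=\abs{a-1}$, $X:=(A_{p_0}(z)-A_{p_0}(\xi))\cdot(z-\xi)$ and $Y:=b^2(1+a)^{(p^-)'}\abs{z}^{p_0}$. We claim that
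  \begin{align}
    \label{eq:young}
    b\,\abs{z}^{p_0-1}\abs{z-\xi}\le\tfrac12X+c\,Y.
  \end{align}
  If $\abs{z-\xi}\le\abs{z}$, then $X\sim\abs{z}^{p_0-2}\abs{z-\xi}^2$ by~\eqref{eq:AV}, and Young's inequality with exponent $2$ gives~\eqref{eq:young}. Otherwise $X\sim\abs{z-\xi}^{p_0}$. Then the left-hand side is at most $\frac12X$ if $b\le b_0$, for a structural $b_0>0$. For $b>b_0$ Young's inequality bounds it by $\frac12X+c\,b^{p_0'}\abs{z}^{p_0}\le\frac12X+c\,b_0^{-2}Y$.

  From~\eqref{eq:young} we get $\frac12X\le(aA_{p_0}(z)-A_{p_0}(\xi))\cdot(z-\xi)+c\,Y$. By~\eqref{eq:AV} and $\abs{\sqrt a-1}\le b$ we also have $\abs{\sqrt aV_{p_0}(z)-V_{p_0}(\xi)}^2\le c\,X+2Y$.
\end{proof}

\subsection{Comparison Estimate}
\label{ssec:comparison}

The exponent may take all values of $[p^-,p^+]$ on arbitrarily small cubes. So Corollary~\ref{cor:gehring} does not place $u$ in $W^{1,\mean{p}_Q}(Q)$, and we cannot use $u$ as boundary datum for a system with frozen exponent. We solve the frozen system only after passing to a weak limit. The argument is indirect, like the $p$-harmonic approximation of Duzaar and Mingione~\cite{DM04}, and the limit of the energy is identified as in the div-curl lemma of Murat and Tartar.

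\begin{proposition}
  \label{pro:comparison}
  There are structural $\epsilon_0\in(0,\frac12]$ and $c_*$ such that for every $\epsilon\in(0,\epsilon_0]$ there is $k_\epsilon\ge1$, depending only on $\epsilon,n,N,p^-,p^+$, with the following property. Assume {\rm(H)} with
  \begin{align}
    \label{eq:Heps}
    \delta\le\min\{\delta_1,\epsilon t\},\qquad L(Q_0)\ge k_\epsilon,\qquad g\in L^\gamma(Q_0).
  \end{align}
  Let $2Q\subset Q_0$ and $\lambda:=\mean{F+\eta}_{2Q}$, and suppose that $\mean{g^\gamma}_{2Q}^{1/\gamma}\le\lambda/k_\epsilon$. Then there are $p_0\in[p^-,p^+]$ and a $p_0$-harmonic map $w$ on $Q$ with
  \begin{align*}
    \fint_{\frac12Q}\abs{V-V_{p_0}(Dw)}^2\,dx\le c_*\,\epsilon^2\lambda.
  \end{align*}
\end{proposition}
\begin{proof}
  Put $\beta:=\sqrt\gamma$, $\nu:=(p^-)'$, $m:=(2+\nu)\beta\beta'$ and $\epsilon_0:=\min\{\frac12,\frac{c_J}{2nm}\}$. We take $c_*:=c_3+1$, where $c_3$ is the structural constant in~\eqref{eq:final} below. Fix $\epsilon\le\epsilon_0$ and suppose that the claim fails with $k_\epsilon=k$ for every $k\in\mathbb N$. All data, including $p$, $t$, $R$, $K$ and $\delta$, may depend on $k$.

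  \emph{Step 1: Normalization.} For the $k$-th counterexample let $\bar p_k:=\mean{p}_Q$ and $\mu:=\lambda^{1/\bar p_k}$. Write $x=x_Q+\ell(Q)y$, where $x_Q$ is the center of $Q$ and $y\in U$. Define
  \begin{gather*}
    p_k(y):=p(x),\qquad u_k(y):=\frac{u(x)-\mean{u}_Q}{\mu\,\ell(Q)},\qquad G_k(y):=\frac{G(x)}\mu,
    \\
    a_k:=\mu^{p_k-\bar p_k},\qquad S_k:=a_kA_{p_k}(Du_k),\qquad T_k:=a_kA_{p_k}(G_k).
  \end{gather*}
  Then $\divergence S_k=\divergence T_k$ in $U$, and $\sqrt{a_k}\,V_{p_k}(Du_k)$ is the rescaling of $V/\sqrt\lambda$. Translates, dilates and multiples of $p_0$-harmonic maps are $p_0$-harmonic. So for all $k$, all $p_0\in[p^-,p^+]$ and all $p_0$-harmonic $w$ on $U$
  \begin{align}
    \label{eq:contra}
    \fint_{\frac12U}\abs{\sqrt{a_k}\,V_{p_k}(Du_k)-V_{p_0}(Dw)}^2\,dy>c_*\epsilon^2.
  \end{align}
  In the rest of the proof norms and integrals are over $U$ unless stated otherwise. Corollary~\ref{cor:gehring}, Proposition~\ref{pro:SP} and the assumption on $g$ give
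  \begin{align}
    \label{eq:boundw}
    \norm{a_k\abs{Du_k}^{p_k}}_\gamma+\norm{a_k\abs{u_k}^{p_k}}_\gamma\le c,\qquad\norm{a_k\abs{G_k}^{p_k}}_\gamma\le c/k.
  \end{align}

  \emph{Step 2: The weights.} By~\eqref{eq:range} on $2Q$ and $\delta\le\epsilon t$ we have
  \begin{align*}
    \abs{\log a_k}\le\frac{2nL(Q)}t\abs{p_k-\bar p_k}\le\frac{2n\epsilon}{\delta}L(Q)\abs{p_k-\bar p_k}.
  \end{align*}
  This is the place where the factor $1/t$ is gained. Let $\omega_k:=\max\{a_k,1/a_k\}$. Then~\eqref{eq:JN} gives $\norm{\omega_k^{\epsilon_0/\epsilon}}_m\le2$. By Bernoulli's inequality $\abs{a_k-1}\le\omega_k-1\le\frac\epsilon{\epsilon_0}\omega_k^{\epsilon_0/\epsilon}$. Hence
  \begin{align}
    \label{eq:weights}
    \norm{\omega_k}_m\le2,\qquad\norm{a_k-1}_m\le c\,\epsilon.
  \end{align}
  We have $\abs{S_k}^{p_k'}=a_k^{p_k'}\abs{Du_k}^{p_k}\le\omega_k^\nu a_k\abs{Du_k}^{p_k}$, and likewise for $T_k$. Also $1\le\omega_k^\nu a_k$. Since $\frac1\beta=\frac1\gamma+\frac1{\beta\beta'}$ and $\nu\beta\beta'\le m$, H\"older's inequality, \eqref{eq:boundw} and~\eqref{eq:weights} yield
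  \begin{align}
    \label{eq:bounds}
    \big\|\abs{Du_k}^{p_k}+\abs{u_k}^{p_k}+\abs{S_k}^{p_k'}\big\|_\beta\le c,\qquad\big\|\abs{T_k}^{p_k'}\big\|_\beta\le c/k.
  \end{align}
  Since $(2+\nu)/m\le1/\beta'$, we also obtain
  \begin{align}
    \label{eq:error}
    \int\abs{a_k-1}^2(1+a_k)^\nu\abs{Du_k}^{p_k}\,dy\le c\,\epsilon^2.
  \end{align}

  \emph{Step 3: The limit.} By~\eqref{eq:H1} we have $\norm{p_k-\bar p_k}_1\le\delta_1/k$. Using~\eqref{eq:bounds} we pass to a subsequence along which $p_k$ converges in measure to a constant $p_0$, $u_k\to v$ weakly in $W^{1,p^-}$ and in measure, and $S_k\to S$ weakly in $L^{(p^+)'}$. As $T_k\to0$ in $L^1$, we have $\divergence S=0$.

  Let $E_k$ be the set where $\sqrt\beta\,p_k\ge p_0$ and $\sqrt\beta\,p_k'\ge p_0'$. Then $\abs{U\setminus E_k}\to0$. By~\eqref{eq:bounds} the functions $\chi_{E_k}u_k$ and $\chi_{E_k}Du_k$ are bounded in $L^{\sqrt\beta p_0}$, and $\chi_{E_k}S_k$ is bounded in $L^{\sqrt\beta p_0'}$. The products of $u_k$, $Du_k$ and $S_k$ with $\chi_{U\setminus E_k}$ tend to zero in $L^1$. It follows that $v\in W^{1,p_0}(U)$ and $S\in L^{p_0'}(U)$, that $\chi_{E_k}S_k\to S$ weakly in $L^{p_0'}$, and, by Vitali's theorem, that $\chi_{E_k}u_k\to v$ strongly in $L^{p_0}$. Moreover, by Young's inequality and~\eqref{eq:bounds},
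  \begin{align*}
    \int_{U\setminus E_k}\abs{S_k}\abs{u_k}\,dy\le c\,\abs{U\setminus E_k}^{1/\beta'}\to0,\qquad
    \int\abs{T_k}(\abs{u_k}+\abs{Du_k})\,dy\to0.
  \end{align*}
  Let $\phi\in C_c^\infty(U)$. By Lemma~\ref{lem:test} we may test the equation with $\phi u_k$. This gives
  \begin{align}
    \label{eq:divcurl}
    \lim_{k\to\infty}\int\phi\,S_k\cdot Du_k\,dy=-\int S\cdot(v\otimes D\phi)\,dy=\int\phi\,S\cdot Dv\,dy,
  \end{align}
  where the last step uses $\divergence S=0$ and $\phi v\in W_0^{1,p_0}(U)$.

  \emph{Step 4: Comparison.} Let $w\in v+W_0^{1,p_0}(U)$ be $p_0$-harmonic. The function $Z:=(S-A_{p_0}(Dw))\cdot(Dv-Dw)$ is integrable. It has integral zero, because $S-A_{p_0}(Dw)\in L^{p_0'}$ is divergence free. So we can fix $\phi\in C_c^\infty(U)$ with $\chi_{\frac12U}\le\phi\le1$ and $\int\phi Z\,dy\le\epsilon^2$.

  On the support of $\phi$ the gradient $Dw$ is bounded. Hence on this set $A_{p_k}(Dw)\to A_{p_0}(Dw)$ and $V_{p_k}(Dw)\to V_{p_0}(Dw)$ in every Lebesgue space with finite exponent. Together with~\eqref{eq:divcurl} and the weak convergence of $S_k$ and $Du_k$, this shows that
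  \begin{align*}
    \lim_{k\to\infty}\int\phi\,(S_k-A_{p_k}(Dw))\cdot(Du_k-Dw)\,dy=\int\phi Z\,dy\le\epsilon^2.
  \end{align*}
  We apply Lemma~\ref{lem:pointwise} at each point with the exponent $p_k(y)$, multiply by $\phi$ and integrate. With~\eqref{eq:error} we arrive at
  \begin{align}
    \label{eq:final}
    \limsup_{k\to\infty}\fint_{\frac12U}\abs{\sqrt{a_k}\,V_{p_k}(Du_k)-V_{p_0}(Dw)}^2\,dy\le c_3\,\epsilon^2.
  \end{align}
  The constant $c_3$ comes only from Lemma~\ref{lem:pointwise} and~\eqref{eq:error}. So it is structural and does not depend on $c_*$. This contradicts~\eqref{eq:contra}.
\end{proof}

\subsection{Sharp Maximal Estimate}
\label{ssec:sharpmax}

In this subsection $c_\epsilon$ denotes constants that depend only on $\epsilon,n,N,p^-,p^+$.

\begin{lemma}
  \label{lem:decay}
  There is a structural $\theta\in(0,\frac14]$ such that for $\epsilon\in(0,\epsilon_0]$, under {\rm(H)} and~\eqref{eq:Heps}, every cube $P\subset Q_0$ satisfies
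  \begin{align*}
    \EE(V,\theta P)\le\tfrac12\,\EE(V,P)+c\,\epsilon\,\mean{F+\eta}_P^{1/2}+c_\epsilon\mean{g^\gamma}_P^{1/(2\gamma)}.
  \end{align*}
\end{lemma}
\begin{proof}
  Write $P=2Q$ and $\lambda=\mean{F+\eta}_P$. If $\mean{g^\gamma}_P^{1/\gamma}>\lambda/k_\epsilon$, then the claim follows from $\EE(V,\theta P)^2\le\theta^{-n}\lambda$. Otherwise let $W:=V_{p_0}(Dw)$ be given by Proposition~\ref{pro:comparison}. By Theorem~\ref{thm:decay}
  \begin{align*}
    \EE(V,\theta P)&\le\EE(W,\theta P)+c\,\theta^{-n/2}\epsilon\sqrt\lambda
    \le c\,\theta^{\alpha_0}\EE(W,\tfrac14P)+c\,\theta^{-n/2}\epsilon\sqrt\lambda
    \\
    &\le c\,\theta^{\alpha_0}\EE(V,P)+c\,\theta^{-n/2}\epsilon\sqrt\lambda.
  \end{align*}
  Choose $\theta$ so that $c\,\theta^{\alpha_0}\le\frac12$.
\end{proof}

We can now pass from $L^t$ to $L^q$. The smallness required of $p$ depends only on the ratio $t/q$. The localization by a power of the distance to the boundary is a device from~\cite{Iwa98}.

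\begin{proposition}
  \label{pro:core}
  There is a structural $\delta_2>0$ such that for every $q\ge1$ there are $k(q)$ and $c(q)$, depending only on $q,n,N,p^-,p^+$, with the following property. If {\rm(H)} holds with $t\le q$, $\delta\le\delta_2t/q$ and $L(Q_0)\ge k(q)$, and if $g\in L^q(Q_0)$, then
  \begin{align*}
    \fint_{\frac12Q_0}F^q\,dx\le c(q)\,\mean{F}_{Q_0}^q+c(q)\fint_{Q_0}(g+\eta)^q\,dx.
  \end{align*}
\end{proposition}
\begin{proof}
  We will take $\delta_2\le\delta_1$. Then Corollary~\ref{cor:gehring} covers $q\le\gamma$, so let $q>\gamma$. Let $d_0(x)$ be the distance from $x$ to $\Rn\setminus Q_0$ in the maximum norm. Put
  \begin{align*}
    \zeta:=(d_0/\ell(Q_0))^n\le1,\quad f:=\zeta F,\quad\lambda_0:=\mean{F}_{Q_0},\quad H:=\big(M(\chi_{Q_0}g^\gamma)\big)^{1/\gamma},
  \end{align*}
  with $f=0$ outside $Q_0$. We claim that for $\epsilon\in(0,\epsilon_0]$ the conditions (H) and~\eqref{eq:Heps} imply
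  \begin{align}
    \label{eq:sharp}
    M^\sharp f\le c_4\,\epsilon\,Mf+c_\epsilon(H+\lambda_0+\eta)\qquad\text{on }\Rn,
  \end{align}
  with a structural constant $c_4$.

  Let $x\in\Rn$ and let $P\ni x$ be a cube. If $\ell(P)\ge\epsilon\,d_0(x)$, then $d_0\le2\ell(P)/\epsilon$ on $P$. Hence $\mean{f}_P\le(2/\epsilon)^n\lambda_0$, which suffices.

  Now let $\ell(P)<\epsilon\,d_0(x)$. Put $P_j:=\theta^{-j}P$, and let $J\ge0$ be the largest integer with $\ell(P_J)\le d_0(x)/2$. Then $P_J\subset Q_0$, $\zeta\ge2^{-n}\zeta(x)$ on $P_J$, and $\ell(P_J)>\theta d_0(x)/2$. Therefore, for $0\le j\le J$,
  \begin{align*}
    \zeta(x)\mean{F}_{P_j}\le2^nMf(x),\qquad
    \zeta(x)\,\EE(V,P_J)^2\le\zeta(x)\mean{F}_{P_J}\le(2/\theta)^n\lambda_0.
  \end{align*}
  We apply Lemma~\ref{lem:decay} to $P_1,\dots,P_J$ and sum the geometric series. This gives
  \begin{align}
    \label{eq:excess}
    \zeta(x)\,\EE(V,P)^2\le c\,\epsilon^2Mf(x)+c_\epsilon(H(x)+\lambda_0+\eta).
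  \end{align}
  By the Cauchy--Schwarz inequality
  \begin{align*}
    \fint_P\big|F-\abs{\mean{V}_P}^2\big|\,dy\le2\,\EE(V,P)\mean{F}_P^{1/2}\le\epsilon\mean{F}_P+\epsilon^{-1}\EE(V,P)^2.
  \end{align*}
  Since $\abs{\zeta-\zeta(x)}\le c\,\epsilon\,\zeta(x)$ on $P$, it follows that
  \begin{align*}
    \fint_P\big|f-\zeta(x)\abs{\mean{V}_P}^2\big|\,dy\le c\,\epsilon\,\zeta(x)\mean{F}_P+\epsilon^{-1}\zeta(x)\,\EE(V,P)^2.
  \end{align*}
  Together with~\eqref{eq:excess} this proves~\eqref{eq:sharp}.

  Let $\delta_2:=\min\{\delta_1,\epsilon_0,c_0/c_4\}$, $\epsilon:=\delta_2/q$ and $k(q):=k_\epsilon$. Then the assumptions of the proposition imply~\eqref{eq:Heps}, and $c_4\epsilon\le c_0/q$. Since $q>\gamma$, we have $\norm{H}_q\le c(q)\norm{g}_{L^q(Q_0)}$. Lemma~\ref{lem:goodl} yields
  \begin{align*}
    \int f^q\,dx\le c(q)(\lambda_0+\eta)^{q-1}\lambda_0\abs{Q_0}+c(q)\int_{Q_0}g^q\,dx.
  \end{align*}
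  As $\zeta\ge4^{-n}$ on $\frac12Q_0$, the proof is complete.
\end{proof}

\subsection{Main results}
\label{ssec:main}

In the following three statements $\delta_0:=\delta_2/4$. This number depends only on $n,N,p^-,p^+$. Recall that $h(x)=(e+\abs{x})^{-2n}$.

\begin{theorem}
  \label{thm:local}
  Let $\Omega\subset\Rn$ be a cube and $1\le s\le q<\infty$. Let $u$ be a solution of~\eqref{eq:sys} on $2\Omega$ with $\abs{Du}^\px\in L^1(2\Omega)$ and $\abs{G}^\px\in L^q(2\Omega)$. If
  \begin{align*}
    [p]_{r,2\Omega}\le\delta_0\,\frac sq
  \end{align*}
  for some $r\in(0,1]$, then
  \begin{align}
    \label{eq:local}
    \bigg(\fint_\Omega\abs{Du}^{\px q}dx\bigg)^{\frac1q}\le c\fint_{2\Omega}\abs{Du}^\px dx+c\bigg(\fint_{2\Omega}\big(\abs{G}^\px+h^{\frac1s}\big)^qdx\bigg)^{\frac1q}.
  \end{align}
  The constant $c$ depends only on $n,N,p^-,p^+,q,s,r$ and an upper bound for $K_s$, where $K_1:=\norm{\abs{Du}^\px}_{L^1(2\Omega)}$ and, for $s>1$,
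  \begin{align*}
    K_s:=\max\{1,\abs{\Omega}^{\frac1s-1}\}\,K_1+\norm{\abs{G}^\px}_{L^1(2\Omega)}+\norm{\abs{G}^\px}_{L^s(2\Omega)}.
  \end{align*}
\end{theorem}

For $s=1$ the inequality~\eqref{eq:local} is the one of Diening and Schwarzacher. By Remark~\ref{rem:logH} this case contains both~\cite[Theorem~4.9]{DS14} and~\cite[Theorem~4.10]{DS14}. For $s=q$ the condition on $p$ does not depend on $q$.

On the whole space only small cubes matter.

\begin{theorem}
  \label{thm:global}
  Let $1\le s\le q<\infty$. Let $u$ be a solution of~\eqref{eq:sys} on $\Rn$ with $\abs{Du}^\px\in L^1(\Rn)$ and $\abs{G}^\px\in L^q(\Rn)$. If $[p]^\loc_{r,\Rn}\le\delta_0s/q$ for some $r\in(0,1]$, then
  \begin{align*}
    \int_\Rn\abs{Du}^{\px q}\,dx\le c\int_\Rn\abs{Du}^\px\,dx+c\int_\Rn\abs{G}^{\px q}\,dx.
  \end{align*}
  The constant $c$ depends only on $n,N,p^-,p^+,q,s,r$, an upper bound for $\norm{\abs{Du}^\px}_1$ and, if $s>1$, an upper bound for $\sup_{\ell(Q)=1}\norm{\abs{G}^\px}_{L^s(Q)}$.
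\end{theorem}

The last supremum is at most $\norm{\abs{G}^\px}_q$. So the choice $s=q$ shows that~\eqref{eq:cond} implies~\eqref{eq:CZ} on $\Rn$ for every $q$. The choice $s=1$ gives $\norm{\abs{Du}^\px}_q\le c\norm{\abs{G}^\px+h}_q$ with $c$ depending on the energy. This is the conclusion of~\cite[Corollaries~4.11 and~4.12]{DS14}, now without continuity or decay of $p$.

\begin{corollary}
  \label{cor:allq}
  Let $u$ be a solution of~\eqref{eq:sys} on an open set $O$, and let $[p]^\loc_{r,O}\le\delta_0$ for some $r\in(0,1]$. Then for every $q\in[1,\infty)$
  \begin{align*}
    \abs{G}^\px\in L^q_\loc(O)\quad\Longrightarrow\quad\abs{Du}^\px\in L^q_\loc(O).
  \end{align*}
  In particular, if $G$ is locally bounded, then $u\in C^{0,\alpha}_\loc(O)$ for every $\alpha\in(0,1)$.
\end{corollary}

For the proofs we first transfer Proposition~\ref{pro:core} to arbitrary cubes. Large cubes near the origin are handled by comparing the energy with $\int h\,dx$, as in the proof of~\cite[Theorem~4.10]{DS14}.

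\begin{lemma}
  \label{lem:cover}
  Let $1\le t\le q$ and $1\le b'<b\le2$. Let $u$ be a solution on $2\Omega$ with $g\in L^q(2\Omega)$, and let $[p]_{r,2\Omega}\le\delta_2t/q$. Suppose that $K\ge1$ bounds both $\norm{F}_{L^1(2\Omega)}$ and $\norm{F}_{L^t(b\Omega)}$. Then
  \begin{align*}
    \int_{b'\Omega}F^q\,dx\le c\,\abs{\Omega}\mean{F}_{2\Omega}^q+c\int_{2\Omega}(g+h^{1/t})^q\,dx,
  \end{align*}
  where $c$ depends only on $n,N,p^-,p^+,q,r,b-b'$ and $K$.
\end{lemma}
\begin{proof}
  In this proof $c$ may depend on the quantities just listed. Choose $\tau>0$ with
  \begin{align*}
    \tau\le\min\{b-b',n^{-1/2},r/2\},\qquad\log\frac1{2\tau}\ge\max\{k(q),q\log(2K)\}.
  \end{align*}
  For $x\in b'\Omega$ let $Q_x$ be the cube with center $x$ and side length $\ell_x:=\tau\min\{\ell(\Omega),e+\abs{x}\}$, and let $R:=d(Q_x)$. Then $Q_x\subset b\Omega$, $\ell_x\le2\tau R$, and $e+\abs{y}\le3R$ on $Q_x$. Every cube $Q\subset Q_x$ satisfies $\ell(Q)\le r\,d(Q)$ and $L_R(Q)\le L_{d(Q)}(Q)$. Moreover $L_R(Q_x)\ge\log\frac1{2\tau}$. So (H) holds on $Q_x$ with $\delta=\delta_2t/q$, and $\eta\le3^{2n}h^{1/t}$ on $Q_x$. Proposition~\ref{pro:core} gives
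  \begin{align}
    \label{eq:Qx}
    \int_{\frac12Q_x}F^q\,dy\le c\,\abs{Q_x}^{1-q}\bigg(\int_{Q_x}F\,dy\bigg)^q+c\int_{Q_x}(g+h^{1/t})^q\,dy.
  \end{align}

  The function $x\mapsto\ell_x$ is $\tau$-Lipschitz. Hence the side lengths of two intersecting cubes $Q_x$ differ by a factor of at most $3$. Take a maximal family of points $x_i$ for which the cubes $\frac18Q_{x_i}$ are disjoint. Then the cubes $\frac12Q_{x_i}$ cover $b'\Omega$, and the overlap of the cubes $Q_{x_i}$ is bounded in terms of $n$. Summing~\eqref{eq:Qx} we get
  \begin{align*}
    \int_{b'\Omega}F^q\,dx\le c\,\big(\min_i\abs{Q_{x_i}}\big)^{1-q}\norm{F}_{L^1(2\Omega)}^q+c\int_{2\Omega}(g+h^{1/t})^q\,dx.
  \end{align*}
  If $\ell(\Omega)\le1$ or $0\notin b\Omega$, then $\ell_x\ge\frac\tau2(b-b')\ell(\Omega)$ for all $x\in b'\Omega$, and the claim follows. In the remaining case $\ell_x\ge\tau$, and $2\Omega$ contains a unit cube with a vertex at the origin. Then the first term on the right is at most $c\,K^q\le c\int_{2\Omega}h^{q/t}\,dx$.
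\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
  For later use we only assume $[p]_{r,2\Omega}\le2\delta_0s/q$. Let $J:=\lceil\log_2s\rceil$, and for $0\le j\le J$ put $t_j:=\min\{2^j,s\}$ and $b_j:=2-\frac j{J+1}$. We show by induction that $\norm{F}_{L^{t_j}(b_j\Omega)}$ is bounded in terms of the quantities listed in the theorem.

  For $j=0$ this norm is $K_1\le K_s$. Suppose that the bound holds for some $j<J$. We have
  \begin{align*}
    [p]_{r,2\Omega}\le\frac{\delta_2}2\le\delta_2\frac{t_j}{t_{j+1}}.
  \end{align*}
  So Lemma~\ref{lem:cover} applies with $(t_j,t_{j+1},b_{j+1},b_j)$ in place of $(t,q,b',b)$. Since $h\le1$, it gives
  \begin{align*}
    \norm{F}_{L^{t_{j+1}}(b_{j+1}\Omega)}\le c\,\abs{\Omega}^{\frac1{t_{j+1}}-1}K_1+c\,\norm{g}_{L^{t_{j+1}}(2\Omega)}+c\,\norm{h}_{L^1(\Rn)}^{1/t_{j+1}}.
  \end{align*}
  As $1\le t_{j+1}\le s$, the right-hand side is at most $c\,(K_s+1)$. This completes the induction.

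  In particular $\norm{F}_{L^s(b_J\Omega)}$ is bounded, and $b_J>1$. A last application of Lemma~\ref{lem:cover}, with $(s,q,1,b_J)$, proves~\eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:allq}]
  Let $\Omega$ be a cube with $\ell(\Omega)\le1$ and $\overline{2\Omega}\subset O$. After a translation its center is the origin. Then $d(Q)\le e+\sqrt n$ for $Q\subset2\Omega$. Put $r':=r(e+\sqrt n)^{-2}$. If $\ell(Q)\le r'd(Q)$, then $\ell(Q)\le r$ and $d(Q)\le1/\ell(Q)$. Hence
  \begin{align}
    \label{eq:locglob}
    [p]_{r',2\Omega}\le2\,[p]^\loc_{r,O}\le2\delta_0.
  \end{align}
  By the previous proof~\eqref{eq:local} holds with $s=q$, so $F\in L^q(\Omega)$. The last claim follows from $\abs{Du}\le1+F$ and Morrey's embedding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
  In this proof constants may depend on the quantities listed in the theorem. There is a constant $K\ge1$ with $\norm{F}_{L^s(\Omega)}\le K$ for all unit cubes $\Omega$. For $s=1$ this is clear. For $s>1$ we translate $\Omega$ to the origin and use~\eqref{eq:locglob} and~\eqref{eq:local} with $s$ in place of $q$. Fix $\tau\in(0,r/2]$ with $\log\frac1{2\tau}\ge\max\{k(q),s\log(2K)\}$.

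  Let $\Omega$ be a unit cube and $E:=\int_{2\Omega}F\,dx$. We claim that
  \begin{align}
    \label{eq:unit}
    \int_\Omega F^q\,dx\le c\,E+c\int_{2\Omega}g^q\,dx.
  \end{align}
  We may assume $E>0$. Choose $\rho$ with $1/\rho\in\mathbb N$ and
  \begin{align*}
    \tfrac\tau2\min\{1,E\}^{1/n}\le\rho\le\tau\min\{1,E\}^{1/n},
  \end{align*}
  and divide $\Omega$ into cubes $P$ of side length $\rho$. Let $R:=1/(2\rho)$. For $Q\subset2P$ we have $\ell(Q)\le r$ and $\log\frac1{2\tau}\le L_R(Q)\le2\log(1/\ell(Q))$. So (H) holds on $Q_0=2P$ with $t=s$ and $\delta=2\delta_0s/q$, and $\eta^q=(2\rho)^{2nq/s}\le(2\rho)^n\le E$. We apply Proposition~\ref{pro:core} and sum over $P$ to get
  \begin{align*}
    \int_\Omega F^q\,dx\le c\,(E/\rho^n)^{q-1}E+c\int_{2\Omega}g^q\,dx+c\,E.
  \end{align*}
  Since $E/\rho^n\le c\max\{1,E\}\le c$, this is~\eqref{eq:unit}. Summing~\eqref{eq:unit} over the cubes of the unit lattice proves the theorem.
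\end{proof}

\section{Sharpness}
\label{sec:sharp}
\noindent
In this section $N=1$. Both examples convert a scalar coefficient of a linear equation into an exponent. The linear equation is a smooth variant of the examples of Meyers~\cite{Mey63} and of Piccinini and Spagnolo~\cite{PS72}. Let $(\varrho,\vartheta)$ be polar coordinates in the $(x_1,x_2)$-plane.

\begin{lemma}
  \label{lem:linear}
  Let $q>1$ and $\kappa:=(1-\frac1q)^{-2}-1$. There are $\alpha\in(0,1-\frac1q]$ and smooth $2\pi$-periodic functions $a,X,b$ of $\vartheta$ with $\abs{\log a}\le\kappa$ such that $w:=\varrho^\alpha X(\vartheta)\in W^{1,2}_\loc(\Rn)$ satisfies
  \begin{align*}
    \divergence(a\,Dw)=0\quad\text{in }\Rn,\qquad\abs{Dw}=\varrho^{\alpha-1}e^{b(\vartheta)}.
  \end{align*}
  In particular, $\abs{Dw}^2$ is not in $L^q$ on any neighbourhood of the origin.
\end{lemma}
\begin{proof}
  Let $\tilde a(\varphi):=\exp(\kappa\cos2\varphi)$ and $\Psi:=\tilde a\cos^2\varphi+\tilde a^{-1}\sin^2\varphi$. Then
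  \begin{align*}
    \Psi=\cosh(\kappa\cos2\varphi)+\cos2\varphi\,\sinh(\kappa\cos2\varphi)\ge1+\kappa\cos^22\varphi.
  \end{align*}
  Hence $\alpha:=\frac1{2\pi}\int_0^{2\pi}\Psi^{-1}d\varphi\le(1+\kappa)^{-1/2}=1-\frac1q$. Solve $\varphi'=\alpha\Psi(\varphi)$ with $\varphi(0)=0$. By the choice of $\alpha$ we have $\varphi(\vartheta+2\pi)=\varphi(\vartheta)+2\pi$. Put $a(\vartheta):=\tilde a(\varphi(\vartheta))$ and
  \begin{align*}
    \Gamma(\vartheta):=\exp\int_0^{\varphi(\vartheta)}\frac{(\tilde a(\xi)-\tilde a(\xi)^{-1})\sin\xi\cos\xi}{\Psi(\xi)}\,d\xi.
  \end{align*}
  The integrand is odd and periodic, so $\Gamma$ is $2\pi$-periodic. The functions $X:=\Gamma\cos\varphi$ and $Y:=\Gamma\sin\varphi$ satisfy $aX'=-\alpha Y$ and $Y'=\alpha aX$. Thus $(aX')'+\alpha^2aX=0$, which is the equation $\divergence(aDw)=0$ on $\{\varrho>0\}$. Moreover
  \begin{align*}
    \abs{Dw}^2=\alpha^2\varrho^{2\alpha-2}\,\Gamma^2(\cos^2\varphi+a^{-2}\sin^2\varphi),
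  \end{align*}
  which defines $b$. The boundary terms on $\{\varrho=\epsilon\}$ are of order $\epsilon^\alpha$, so the equation holds on $\Rn$. The last claim follows from $2q(1-\alpha)\ge2$.
\end{proof}

The first example shows that Corollary~\ref{cor:allq} fails without smallness.

\begin{theorem}
  \label{thm:counter}
  For every $q>1$ and $\epsilon\in(0,1)$ there are a cube $\Omega$, a log-H\"older continuous exponent $p\colon\Omega\to[2-\epsilon,2+\epsilon]$ and a solution $u$ of~\eqref{eq:sys} on $\Omega$ with $G=0$ such that $\abs{Du}^\px\in L^1(\Omega)\setminus L^q_\loc(\Omega)$.
\end{theorem}
\begin{proof}
  Take $u:=w$ from Lemma~\ref{lem:linear}. On a small cube $\Omega$ centered at the origin define
  \begin{align*}
    p:=2+\frac{\log a(\vartheta)}{\log\abs{Dw}}=2+\frac{\log a(\vartheta)}{(1-\alpha)\log(1/\varrho)+b(\vartheta)},
  \end{align*}
  with $p:=2$ on $\{\varrho=0\}$. Then $\abs{Du}^{\px-2}=a$. So $u$ solves~\eqref{eq:sys} with $G=0$, and $\abs{Du}^\px=a\abs{Dw}^2\in L^1(\Omega)\setminus L^q_\loc(\Omega)$.

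  If $\Omega$ is small enough, then $\abs{p-2}\le C/\log(1/\varrho)\le\epsilon$ and $\abs{Dp}\le C/\varrho$, where $C$ denotes constants depending on $q$. Let $x,y\in\Omega$ and let $d:=\abs{x-y}$ be small. If one of the two points has $\varrho\le\sqrt d$, then both have $\varrho\le2\sqrt d$, and $\abs{p(x)-p(y)}\le C/\log(1/d)$. Otherwise $\varrho\ge\sqrt d/2$ on the segment between them, and $\abs{p(x)-p(y)}\le C\sqrt d$. So $p$ is log-H\"older continuous.
\end{proof}

The second example shows that the ratio $s/q$ in Theorem~\ref{thm:local} is optimal up to a constant factor. In particular, the threshold cannot be independent of $q$ if the constant in~\eqref{eq:local} is to depend on $u$, $G$ and $\Omega$ only through the energy.

\begin{theorem}
  \label{thm:sharp}
  Let $p^-=\frac32$, $p^+=\frac52$, $q\ge2$ and $1\le s\le q$. Then Theorem~\ref{thm:local} becomes false if its condition on $p$ is replaced by $[p]_{1,2\Omega}\le36\,s/q$, even for smooth exponents.
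\end{theorem}
\begin{proof}
  Suppose that it is true. Take $a$ and $w$ from Lemma~\ref{lem:linear}, and note that $\kappa=(2q-1)/(q-1)^2\le6/q$. By mollifying $\log a$ on $\Rn$ we find smooth functions $a_j$ with $\abs{\log a_j}\le\kappa$ and $a_j\to a$ almost everywhere. Let $w_j\in w+W_0^{1,2}(3U)$ solve $\divergence(a_jDw_j)=0$. Then $w_j$ is smooth on $\overline{2U}$, and
  \begin{align*}
    \norm{Dw_j-Dw}_{L^2(3U)}\le e^\kappa\norm{(a_j-a)Dw}_{L^2(3U)}\to0.
  \end{align*}

  Fix $j$. For small $\rho>0$ let $\Omega:=\rho U$ and $\mu:=\rho^{-n/(2s)}$. With $y=x/\rho\in2U$ define
  \begin{align*}
    u(x):=\mu\rho\,w_j(y),\qquad p(x):=2+\frac{\log a_j(y)}{\log\mu},
  \end{align*}
  and define $G$ by $A_{p(x)}(G(x)/\mu)=A_{p(x)}(Dw_j(y))-Dw_j(y)$. Since $\mu^{p(x)-2}=a_j(y)$, we have $A_\px(Du)-A_\px(G)=\mu\,(a_jDw_j)(y)$. So $u$ solves~\eqref{eq:sys} on $2\Omega$. As $\rho\to0$ we have, uniformly in $y\in2U$,
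  \begin{align*}
    p\to2,\qquad F/\mu^2\to a_j\abs{Dw_j}^2,\qquad(g+h^{1/s})/\mu^2\to0.
  \end{align*}
  Since $\mu^2=\abs{\Omega}^{-1/s}$, it follows that $K_s\to\int_{2U}a_j\abs{Dw_j}^2\,dy$. This limit is bounded independently of $j$.

  Next we check the condition on $p$. Since $n\ge2$, every cube $Q\subset2\Omega$ satisfies
  \begin{align*}
    \sup_Qp-\inf_Qp\le\frac s{\log(1/\rho)}\min\Big\{2\kappa,\,C_j\frac{\ell(Q)}\rho\Big\},
  \end{align*}
  with $C_j$ independent of $\rho$. Let $\rho$ be small. If $\ell(Q)\ge\rho^2$, then $L_{d(Q)}(Q)\le3\log(1/\rho)$. If $\ell(Q)<\rho^2$, then $L_{d(Q)}(Q)\,\ell(Q)/\rho\le4\rho\log(1/\rho)$. Hence $[p]_{1,2\Omega}\le6\kappa s\le36\,s/q$ for small $\rho$.

  So~\eqref{eq:local} holds for all small $\rho$, with a constant $C$ independent of $\rho$ and $j$. We divide by $\mu^2$ and let $\rho\to0$ to get
  \begin{align*}
    \big\|a_j\abs{Dw_j}^2\big\|_{L^q(U)}\le C\fint_{2U}a_j\abs{Dw_j}^2\,dy.
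  \end{align*}
  Letting $j\to\infty$ and using Fatou's lemma gives $\abs{Dw}^2\in L^q(U)$. This contradicts Lemma~\ref{lem:linear}.
\end{proof}

\end{document}
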